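\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\h}{\hbox}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\dd}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\IH}{{\rm IH}}
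\newcommand{\Sing}{{\rm Sing}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title[Durfee-type inequalities]
{Durfee-type inequalities for characteristic classes of singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The adjoint forms of a complex projective variety give the extreme coefficient of its intersection Hirzebruch class. We show that they bound its topological invariants linearly. For arbitrary singularities and codimension, we bound the polar degrees by an Eulerian combination of the numbers $h^0(K+jH)$ of a resolution, with equality for all smooth hypersurfaces. If the singularities are isolated, the sum of the intersection Betti numbers is at most $h^0(K+(n+1)H)$ times a constant depending only on the dimension $n$. For general singularities the same holds with a constant depending also on the orders of the transversal monodromy eigenvalues. It follows that the Gauss degree of any $n$-dimensional subvariety of an abelian variety is at most $(n+1)!$ times the Euler characteristic of the canonical bundle of a resolution, and this is sharp. The proofs use the Cartier operator and a reduction of the $V$-filtration modulo $p$.
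\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $X\subset\PP^N$ be a reduced complex projective variety of pure dimension $n\ges 1$. Let $\rho:Y\to X$ be a projective resolution of singularities, and $H$ be the pull-back of a general hyperplane. We consider the numbers of {\it adjoint forms}
$$h_j(X):=\dim H^0\bigl(Y,\om_Y(jH)\bigr)\q\q(j\ges 1).$$
They are the values of the Hilbert polynomial of $\omt_X:=\rho_*\om_Y$, and do not depend on $Y$.
\sk
The Hirzebruch class of the intersection complex $\IC_X$ is a polynomial in a variable $y$, see \cite{BSY}. In its $K$-theoretic form the coefficient of $y^n$ is $[\omt_X]$, see \cite{Sa}. The specialization of the homology class at $y=-1$ is instead a combination of Chern-Mather classes, determined by the characteristic cycle of $\IC_X$. For hypersurfaces, Maxim, Saito and Sch\"urmann \cite{MSS} study the analogous two parts of the Hirzebruch-Milnor class. They use the extreme coefficients to detect rational and Du Bois singularities, and the value at $y=-1$ to compute Euler numbers. One would like to know how the {\it sizes} of these two parts are related.
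\sk
For an isolated hypersurface singularity of dimension $n\ges 2$ this is the problem of Durfee \cite{Dur} and K.~Saito, who asked whether $(n+1)!\,p_g\les\mu$. It has been solved recently, see Liu, Yau and Zhang \cite{LYZ} and the history given in Section~1.2 there. Conjectural extensions to isolated complete intersections and to the other Hodge numbers are due to Kerner and N\'emethi \cite{KN} and to Eriksson and Freixas i Montplet \cite{EF}. All these statements measure a singular variety against its smoothing, or against a virtual class. A general variety has neither. We show that there is nevertheless a sharp comparison for every projective variety.
\sk
Let $\de_0,\dots,\de_n$ be the {\it polar degrees} of $X$, which carry the same information as the degrees of its Chern-Mather class, see (1.2) below. Thus $\de_0=\deg X$, and for $X$ irreducible, $\de_n$ is the degree of the dual variety if the latter is a hypersurface, and is 0 otherwise. Let $E_{r,j}$ be the {\it Eulerian number} counting the permutations of $r$ letters with $j-1$ descents.
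\msn
{\bf Theorem~1.} {\it For any $X$ as above, we have
$$\sum_{i=0}^n\binom{n}{i}\de_i\,\les\,\sum_{j=1}^{n+1}E_{n+1,j}\,h_j(X).
\leqno(1)$$
Equality holds for smooth hypersurfaces of any degree.}
\ms
For an irreducible curve of degree $d$ and geometric genus $g$, this is the inequality $\de_1\les 2g-2+2d$ given by the Pl\"ucker formula. For a surface it reads
$$\de_0+2\de_1+\de_2\les h_1+4h_2+h_3.$$
For a hypersurface with isolated singularities it is Durfee's inequality up to a term coming from a hyperplane section, see Remark~(2.6)(i) below.
\sk
Let $X_l$ be a general linear section of $X$ of dimension $l$, and $p_g(X_l)$ be the geometric genus of a resolution of $X_l$, where $p_g(X_0)=\deg X$.
\msn
{\bf Corollary~1.} {\it There is a constant $c_n$, depending only on $n$, such that
$$\sum_{i=0}^n\de_i\,\les\,(n+1)!\,p_g(X)+c_n\sum_{l=0}^{n-1}p_g(X_l).
\leqno(2)$$
If $X$ is smooth, the same bound holds for $\dim H^*(X,\Q)$. In both assertions the coefficient $(n+1)!$ cannot be lowered.}
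\ms
The left-hand side of (2) is the generic Euclidean distance degree of $X$, see \cite[Theorem 5.4]{DHOST}. The classical bounds for polar degrees and Betti numbers are in terms of $\deg X$, and are necessarily of degree $n+1$ in it, see \cite{Za}. The bounds (1) and (2) are {\it linear} in invariants which can be computed on any resolution.
\sk
For singular $X$ the ordinary Betti numbers satisfy no such bound, see Remark~(2.6)(ii). Our second result is that the intersection Betti numbers do. The polar degrees do not suffice here, since the characteristic cycle of $\IC_X$ has other components lying over the singular locus. Fix an algebraic Whitney stratification of $X$ with connected strata. A general linear function on a transversal slice to a stratum $S$ has vanishing cycles with coefficients in $\IC_X$, and the eigenvalues of their monodromy are roots of unity, see (1.3). Let $e(X)$ be the largest order of these eigenvalues for the strata with
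$$0<\dim S<n,$$
where $e(X):=1$ if there is no such eigenvalue. The strata of dimension 0 do not enter this definition.
\msn
{\bf Theorem~2.} {\it There is a constant $C_n$, depending only on $n$, such that
$$\dim\IH^*(X,\Q)\,\les\,C_n\,e(X)^{2n+1}\,h_{n+1}(X).
\leqno(3)$$
In particular, $\dim\IH^*(X,\Q)\les C_n\,h_{n+1}(X)$ if $X$ has only isolated singularities.}
\ms
In the last assertion nothing is assumed about the type, the number or the embedding dimension of the singularities. We have also $e(X)=1$ if the transversal slices along the strata of positive dimension are cones, and $e(X)\les 6$ for threefolds with canonical singularities, see (1.3). Conversely, $h_{n+1}(X)$ is bounded linearly by the intersection Betti numbers of the $X_l$, see Remark~(3.7)(i). So, for bounded $e(X)$, the single number $h_{n+1}(X)$ determines $\sum_l\dim\IH^*(X_l,\Q)$ up to a bounded factor.
\sk
Theorem~2 is deduced from an estimate for the characteristic cycle. Let $\nu(X)$ be the total dimension of the vanishing cycles of $\IC_X$ in a general pencil of hyperplanes, see (1.4).
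\msn
{\bf Proposition~1.} {\it With $e:=\max\{e(X),2\}$, we have}
$$\nu(X)\,\les\,2\,(2n+1)!\,e^{2n+1}\,h_{2n+1}(X).
\leqno(4)$$
\ms
In an abelian variety the twists by $H$ can be removed. For a subvariety $X$ of an abelian variety, the {\it Gauss degree} $\gamma(X)$ is the number of zeros of a general translation-invariant 1-form on the smooth part of $X$. It equals $(-1)^n\chi(X)$ if $X$ is smooth.
\msn
{\bf Theorem~3.} {\it Let $X$ be a reduced closed subvariety of pure dimension $n\ges 1$ in a complex abelian variety, and $Y$ be a resolution of $X$. Then
$$\gamma(X)\,\les\,(n+1)!\,\chi(Y,\om_Y),
\leqno(5)$$
with equality for smooth ample divisors. With $C_n$ as in Theorem~$2$, we have also}
$$\chi(X,\IC_X)\,\les\,C_n\,e(X)^{2n+1}\,\chi(Y,\om_Y).
\leqno(6)$$
\ms
The left-hand sides are non-negative, see \cite{FK}. The inequality (5) is a quantitative form of the positivity of $\chi(Y,\om_Y)$ for subvarieties of general type, see \cite{EL}.
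\sk
Theorem~1 is sharp, but Theorem~2 is not. Our constant $C_n$ is large, and we have not been able to remove the factor $e(X)^{2n+1}$. We do not know whether it is needed.
\sk
The idea of comparing differential operators of order less than $p$ with the Frobenius morphism, and the resulting appearance of Eulerian numbers, are due to the recent work on Durfee's inequality, see \cite[Section 1.3]{LYZ} and the work of Du discussed in \cite[Section 1.2]{LYZ}. There it is applied to compute an Euler characteristic on the blow-up of an isolated hypersurface singularity. We use it to construct linearly independent Cartier functionals. In Theorem~1 their independence can be checked at the generic point of $X$, and this is why the singularities are arbitrary. For Theorem~2 we must see the singularities, and we show that at least half of the vanishing cycles of a pencil remain independent modulo $p$ under differentiations of order proportional to $p$. Relations between the intersection complex and the Cartier operator go back to Blickle \cite{Bl}, and reductions of Bernstein-Sato equations modulo $p$ to Musta\c t\u a, Takagi and Watanabe \cite{MTW}.
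\sk
In Section~1 we collect the facts about adjoint forms, polar degrees and pencils which are needed later. In Section~2 we introduce the Cartier functionals, and prove Theorem~1 and Corollary~1. In Section~3 we reduce the $V$-filtration modulo $p$ to get Proposition~1 and Theorem~2. In Section~4 we pass to abelian varieties.
\bs\bs
\vbox{\centerline{\bf 1. Adjoint forms, polar degrees and vanishing cycles}
\bsn
This section contains the reductions which are made in characteristic zero.}
\msn
{\bf 1.1.~Adjoint forms.} The divisor $H$ is nef and big on each component of $Y$. So $\om_Y(jH)$ has no higher cohomology for $j\ges 1$ by the Kawamata-Viehweg theorem \cite[Theorem 4.3.1]{La}. By Bertini's theorem $H$ is a resolution of $X_{n-1}$, and adjunction gives
$$h_{j+1}(X)=h_j(X)+h_j(X_{n-1})\q\q(j\ges 1),
\leqno(1.1.1)$$
where $h_j(X_0)=\deg X$. Hence
$$h_j(X)=\sum_{i=0}^n\binom{j-1}{i}\,h_1(X_{n-i}).
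\leqno(1.1.2)$$
In particular $h_j(X)$ is non-decreasing in $j$, and for $l\in[0,n]$ we get
$$h_{2l+1}(X_l)\les h_{2n+1}(X)\les\binom{2n}{n}\,h_{n+1}(X).
\leqno(1.1.3)$$
The adjunction sequence for $j=0$ gives moreover
$$h_1(X_l)\les p_g(X_l)+p_g(X_{l-1})\q\q(l\ges 1).
\leqno(1.1.4)$$
\msn
{\bf 1.2.~Polar degrees.} The number $\de_i$ is the degree of the closure of the set of smooth points $x\in X$ whose projective tangent space meets a general linear subspace of codimension $n-i+2$ in dimension at least $i-1$. Equivalently, it is the number of hyperplanes in a general pencil which are tangent to $X_i$ at a smooth point. We use the following results of Piene \cite{Pi1}, \cite{Pi2}.
\sk
First, the $\de_i$ do not change under a general linear projection of $X$ onto a hypersurface in $\PP^{n+1}$. Second, if $X$ is a hypersurface, they are the bidegrees of the closure $\Gamma\subset\PP^{n+1}\times\PP^{n+1}$ of the graph of the Gauss map. So in the Segre embedding we have
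$$\deg\Gamma=\sum_{i=0}^n\binom{n}{i}\de_i.
\leqno(1.2.1)$$
Third, let $c^{\rm Ma}_j(X)$ be the degree of the codimension $j$ part of the Chern-Mather class, that is, the intersection number on the Nash blow-up of $H^{n-j}$ with the $j\,$th Chern class of the Nash tangent bundle. Then $\de_i=\sum_{j\les i}(-1)^j\binom{n+1-j}{i-j}c^{\rm Ma}_j(X)$. By Vandermonde's identity this gives
$$\sum_{i=0}^n\binom{n}{i}\de_i=\sum_{j=0}^n(-1)^j\binom{2n+1-j}{n-j}\,c^{\rm Ma}_j(X).
\leqno(1.2.2)$$
\msn
{\bf 1.3.~Transversal monodromy.} We normalize $\IC_X$ and the vanishing cycle functors $\varphi_t$ so that they give perverse sheaves, and take rational coefficients. A conormal vector to a stratum $S$ is {\it non-degenerate} if it is not a limit of conormal vectors to other strata. These vectors form a dense Zariski-open subset of the conormal bundle of $S$.
\sk
Let $t$ be a holomorphic function defined near $x\in S$, vanishing on $S$, and with $dt_x$ non-degenerate. Near $x$, the complex $\varphi_t\IC_X$ is supported on $S$. Up to a shift, its stalks are the vanishing cycles of the restriction of $t$ to a transversal slice. The isomorphism class of this vector space together with its monodromy depends only on $S$, see \cite[Part II, Chapters 2 and 6]{GM}. The eigenvalues are roots of unity by the monodromy theorem, and they are the ones used to define $e(X)$.
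\sk
This description is local in the analytic topology, and is unchanged if the ambient manifold is embedded in a larger one. With the induced stratifications, we have $e(X_l)\les e(X)$, since general linear sections have the same transversal slices. We have also $e(X')\les e(X)$ for an irreducible component $X'$ of $X$, since $\IC_X$ is the direct sum of the $\IC_{X'}$.
\sk
If a transversal slice is a cone, the monodromy of a linear function is trivialized by the scalar action. If it is a rational double point of dimension two, the multiplicities of a general linear function on the minimal resolution are those of the fundamental cycle, which are at most 6. This justifies the examples after Theorem~2.
\msn
{\bf 1.4.~Pencils.} Choose a general hyperplane at infinity, and let $U$ be the affine part of $X$. A general affine linear function $t$ has finitely many stratified critical points on $U$. We define
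$$\nu(X):=\sum_{x\in U}\dim\bigl(\varphi_{t-t(x)}\IC_X\bigr)_x,
\leqno(1.4.1)$$
and $\nu(X_0):=\deg X$. If $m_S$ is the multiplicity of the conormal variety of $S$ in the characteristic cycle of $\IC_X$, then each critical point of $t|_S$ contributes $m_S$ to (1.4.1). For smooth $X$ we have $\nu(X_l)=\de_l$.
\sk
The axis of the pencil is transversal to the strata, so $t:U\to\C$ has no vanishing cycles at infinity. Hence, for general $c$, the relative intersection cohomology of the pair $(U,U\cap t^{-1}(c))$ has total dimension $\nu(X)$. By induction,
$$\dim\IH^*(U)\les\sum_{l=0}^n\nu(X_l).$$
The exact sequence of the pair $(X,X\setminus U)$ and Poincar\'e duality on $U$ give $\dim\IH^*(X)\les\dim\IH^*(U)+\dim\IH^*(X_{n-1})$. We thus get
$$\dim\IH^*(X)\les\sum_{l=0}^n(n+1-l)\,\nu(X_l).
\leqno(1.4.2)$$
\msn
{\bf Lemma~1.5.} {\it Assume $X$ is irreducible. Let $\pi:X\to X'\subset\PP^{2n+1}$ be a general linear projection $($or a linear embedding if $N\les 2n+1)$. Then $h_j(X')=h_j(X)$ and $\nu(X')=\nu(X)$. Let $Z\ne X'$ be an irreducible closed subvariety of $X'$ with $\dim Z>0$. Then there is an affine open subset $W\subset\PP^{2n+1}$ meeting $Z$, together with \'etale coordinates $t,z_2,\dots,z_{2n+1}$ on $W$, such that
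\skn
{\rm (a)} $t$ vanishes on $Z\cap W$, but not on $X'\cap W$,
\skn
{\rm (b)} all eigenvalues of the monodromy of $\varphi_t(\IC_{X'}|_W)$ have order at most $e(X)$.}
\msn
{\it Proof.} The center of the projection misses the secant variety of $X$, which has dimension at most $2n+1$. So $\pi$ is finite and injective, and is an immersion on each stratum. It is therefore birational, and $\pi_*\IC_X=\IC_{X'}$. The two equalities follow, since a general pencil of hyperplanes containing a general center is a general pencil.
\sk
Let $S$ be the stratum such that $\pi(S)$ contains the generic point of $Z$, and let $x\in S$ be a point with $\pi(x)$ general in $Z$. If $\dim Z<\dim S$, take a function $t$ vanishing on $Z$ whose restriction to $\pi(S)$ has non-zero differential at $\pi(x)$. By Whitney's condition (a), $t\circ\pi$ is a submersion on every stratum near $x$, and has no vanishing cycles there.
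\sk
Assume $\dim Z=\dim S$, so that $0<\dim S<n$. The hyperplanes tangent to $S$ at a fixed general point form a linear subspace of codimension at most $n$ in the dual projective space, and the non-degenerate ones form a dense open subset of it. This subset meets the general linear subspace of dimension $2n+1$ formed by the hyperplanes containing the center. (As there are finitely many strata, one center works for all of them.) So a general conormal vector of $\pi(S)$ pulls back to a non-degenerate one. We can then take $t$ vanishing on $Z$ with $d(t\circ\pi)_x$ non-degenerate, and apply (1.3).
\sk
In both cases $dt\ne0$ at $\pi(x)$, and (a) holds. We have $\varphi_t\IC_{X'}=\pi_*\varphi_{t\circ\pi}\IC_X$. The generalized eigenspaces for the eigenvalues of order greater than $e(X)$ thus have Zariski-closed supports which do not contain $\pi(x)$. We take for $W$ a small affine neighborhood of $\pi(x)$ avoiding them. Lemma~(1.5) is proved.
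\bs\bs
\vbox{\centerline{\bf 2. Proofs of Theorem~1 and Corollary~1}
\bsn
We construct a space in characteristic $p$ whose dimension is bounded by the $h_j(X)$, and which is stable under many differential operators.}
\msn
{\bf 2.1.~Reduction modulo $p$.} Assume $X\subset\PP^N$ is irreducible. Let $U\subset\A^N$ be the complement in $X$ of a general hyperplane, whose pull-back is the divisor $H$. Let $x_1,\dots,x_N$ be the affine coordinates.
\sk
Choose models of $X$, $Y$, $\rho$, $H$ over a finitely generated subring $\La\subset\C$. We will enlarge $\La$ finitely many times, and this includes inverting elements. After that we choose a homomorphism from $\La$ to an algebraically closed field $\ka$ of characteristic $p$. Such homomorphisms exist for arbitrarily large $p$. Reductions are indicated by the subscript $\ka$. All constants, including those in the symbols $O(\,\cdot\,)$, are independent of this homomorphism.
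\sk
We may assume that $Y_{\ka}$ is smooth, projective and connected, that $X_{\ka}$ is integral, that $\rho_{\ka}$ is birational, and that
$$\dim H^0\bigl(Y_{\ka},\om_{Y_{\ka}}(jH)\bigr)=h_j(X)\q\q(j\in[1,N+1]).
\leqno(2.1.1)$$
To control objects whose size grows with $p$ we use generic freeness in two forms.
\skn
(F1) If $B\subset B'$ are finitely generated commutative $\La$-algebras, then $B$ and $B'/B$ become free $\La$-modules after inverting one non-zero element of $\La$, see \cite[Lemma 8.1]{HR}.
\skn
(F2) Let $B$ be a $\La$-algebra with an exhaustive increasing filtration indexed by $\N$, whose graded algebra is commutative and finitely generated. Then a finitely generated $B$-module becomes flat over $\La$ after inverting one non-zero element. (Apply the commutative case to the graded module of a good filtration.)
\msn
{\bf 2.2.~Cartier functionals.} Let $\OO$ be the local ring of $\A^N_{\ka}$ at the generic point of $X_{\ka}$. Its residue field $K$ is the function field of $Y_{\ka}$. Let $\Om$ be the one-dimensional $K$-vector space of rational $n$-forms, and put
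$$\Om_j:=H^0\bigl(Y_{\ka},\om_{Y_{\ka}}(jH)\bigr)\subset\Om.$$
The Cartier operator $C:\Om\to\Om$ is additive and surjective. It annihilates exact forms, preserves regular forms on every open subset of $Y_{\ka}$, and satisfies $C(a^p\om)=a\,C(\om)$ for $a\in K$, see \cite[Section 7]{Kz}. Consequently
$$C(\Om_{jp})\subset\Om_j.
\leqno(2.2.1)$$
\sk
Let $\Hc$ be the group of additive maps $\phi:\OO\to\Om$ satisfying
$$\phi(a^pg)=a\,\phi(g)\q\q(a,g\in\OO).$$
Throughout the paper, differential operators are polynomials in derivations, without divided powers. They commute with $p\,$th powers. So $\Hc$ is a right module over $\OO\langle\dd_1,\dots,\dd_N\rangle$, and in particular a $\ka$-vector space, by
$$(\phi P)(g):=\phi\bigl(P(g)\bigr).$$
We have an $\OO$-linear map
$$\Phi:\Om\to\Hc,\q\q\Phi(\om)(g):=C(g\,\om).
\leqno(2.2.2)$$
It is {\it injective}, since $\OO\to K$ is surjective and $C\ne0$. For $m\ges 1$, set
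$$\Hc_m:=\bigl\{\phi\in\Hc\mid\phi(g)\in\Om_j\,\,\,\h{for all}\,\,j\ges1,\,\,g\in\ka[x]\,\,\h{with}\,\deg g\les jp-m\bigr\}.$$
\msn
{\bf Lemma~2.3.} {\it Put $\theta:=\sum_ix_i\dd_i$.
\skn
{\rm (i)} We have $\Phi(\Om_m)\subset\Hc_m$ and $\Hc_m\,x_l\subset\Hc_{m+1}$, and $\Hc_m\subset\Hc_{m+1}$.
\skn
{\rm (ii)} The space $\Hc_m$ is stable under the operators
$$\dd_i,\q x_l\dd_i,\q\theta+m,\q x_l(\theta+m)\q\q(i,l\in[1,N]).
\leqno(2.3.1)$$
{\rm (iii)} For fixed $m$ we have}
$$\dim\Hc_m\les\frac{p^N}{N!}\sum_{j=1}^NE_{N,j}\,h_j(X)+O(p^{N-1}).
\leqno(2.3.2)$$
\msn
{\it Proof.} A polynomial of degree at most $r$ multiplies $\Om_m$ into $\Om_{m+r}$. So the first inclusion in (i) follows from (2.2.1), and the others from the definition.
\sk
For (ii) it is enough to see that the operators (2.3.1) preserve the polynomials of degree at most $jp-m$. This is clear except for $x_l(\theta+m)$. It holds for this operator too, since $\theta+m$ acts on the homogeneous polynomials of degree $jp-m$ as multiplication by $jp=0$.
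\sk
The monomials $x^b$ with $b\in[0,p-1]^N$ generate $\OO$ over the subring of $p\,$th powers, so $\phi$ is determined by the $\phi(x^b)$. Evaluation is semilinear for an automorphism of $\ka$. Hence
$$\dim\Hc_m\les\sum_{b\in[0,p-1]^N}\dim\Om_{\lceil(|b|+m)/p\rceil}.$$
For $p\ges m$ the indices lie in $[1,N+1]$. The part of the unit cube $[0,1]^N$ where the sum of the coordinates is between $j-1$ and $j$ has volume $E_{N,j}/N!$, see \cite{St}. So the index $j$ occurs $p^NE_{N,j}/N!+O(p^{N-1})$ times, where $E_{N,N+1}=0$. With (2.1.1) this gives (iii), and Lemma~(2.3) is proved.
\msn
{\bf 2.4.~Proof of Theorem~1.} Both sides of (1) are additive over the irreducible components, so we assume $X$ irreducible. A general projection onto a hypersurface is birational, and changes neither side by (1.2). So we may assume $N=n+1$, and $U=\{f=0\}$ with $f$ an irreducible polynomial.
\sk
Let $R_1\subset\OO(U)$ be the vector space spanned by the restrictions of
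$$\dd_if,\q x_l\dd_if,\q\theta f,\q x_l\theta f\q\q(i,l\in[1,N]),
\leqno(2.4.1)$$
and $R_k$ be the span of the products of $k$ of these functions, with $R_0=\C$. On $U$ the Gauss map is $(-\theta f:\dd_1f:\dots:\dd_Nf)$. So, up to signs, the functions (2.4.1) are the Segre coordinates of its graph, and $\bigoplus_kR_k$ is the homogeneous coordinate ring of $\Gamma$. Thus
$$\dim R_k=\deg\Gamma\cdot\frac{k^n}{n!}+O(k^{n-1}).
\leqno(2.4.2)$$
Apply (F1) to a model of the inclusion $\bigoplus_kR_kT^k\subset\OO(U)[T]$. We may then assume that the products of $k$ functions (2.4.1) span a subspace $R_{k,\ka}\subset\OO(U_{\ka})$ of the same dimension as $R_k$, {\it for all $k$ simultaneously}.
\sk
Since $H$ is big, there is a non-zero section $\eta$ of $\om_Y(mH)$ for some $m\ges1$. We may assume that it has a non-zero reduction $\eta\in\Om_m$.
\sk
For an operator $\xi$ in (2.3.1), let $\sigma(\xi)$ be the restriction to $U_{\ka}$ of the commutator $[\xi,f]$. These are exactly the functions (2.4.1). For a word $P=\xi_1\cdots\xi_k$ of length $k$, put $\sigma(P):=\prod_i\sigma(\xi_i)$. By the Leibniz rule, we have for $g\in\OO$
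$$P(gf^k)\equiv k!\,\sigma(P)\,g,\q\q P(gf^{k'})\equiv0\,\,\,\,(k'>k)\q\q{\rm mod}\,f.
\leqno(2.4.3)$$
For each $k\in[0,p-1]$, choose a set $B_k$ of words of length $k$ such that the $\sigma(P)$ for $P\in B_k$ form a basis of $R_{k,\ka}$. The elements
$$\Phi(\eta)P\q\q\bigl(P\in B_0\cup\dots\cup B_{p-1}\bigr)
\leqno(2.4.4)$$
belong to $\Hc_m$ by Lemma~(2.3)(i) and (ii).
\sk
We claim that they are linearly independent. Suppose $\Phi(\eta)\sum_P\lambda_PP=0$ with $\lambda_P\in\ka$ not all zero. Let $k$ be the greatest length of a word with $\lambda_P\ne0$, and put $s:=\sum_{P\in B_k}\lambda_P\,\sigma(P)$, so that $s\ne0$. Evaluating the relation at $gf^k$ and using (2.4.3), we obtain
$$C(g\,k!\,s\,\eta)=0\q\h{for all}\,\,\,g\in\OO.$$
As $k<p$, the form $k!\,s\,\eta$ is non-zero. This contradicts the injectivity of (2.2.2).
\sk
Counting the elements (2.4.4) by (2.4.2), and applying (2.3.2), we get
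$$\deg\Gamma\cdot\frac{p^{n+1}}{(n+1)!}\,\les\,\frac{p^{n+1}}{(n+1)!}\sum_{j=1}^{n+1}E_{n+1,j}\,h_j(X)+O(p^n).$$
Letting $p\to\infty$ and using (1.2.1), we get (1).
\sk
For a smooth hypersurface of degree $d$ we have $\de_i=d(d-1)^i$, and $h_j=\binom{d+j-1}{n+1}$ for $j\in[1,n+1]$. Equality in (1) is then Worpitzky's identity
$$d^{\,n+1}=\sum_{j=1}^{n+1}E_{n+1,j}\binom{d+j-1}{n+1}.
\leqno(2.4.5)$$
The proof of Theorem~1 is complete.
\msn
{\bf 2.5.~Proof of Corollary~1.} By (1.1.2) and (1.1.4), for $j\in[1,n+1]$ the difference $h_j(X)-p_g(X)$ is at most $\sum_{l<n}p_g(X_l)$ times a constant depending on $n$. Since $\sum_jE_{n+1,j}=(n+1)!$, Theorem~1 gives (2).
\sk
If $X$ is smooth, (1.4.2) shows that $\dim H^*(X)\les\de_n+(n+1)\sum_{l<n}\de_l$. For $l<n$, the number $\de_l$ is the top polar degree of $X_l$, and is bounded by (2) applied to $X_l$. This gives the second assertion after increasing $c_n$.
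\sk
For smooth hypersurfaces of degree $d\to\infty$, both $\de_n$ and $\dim H^*(X)$ are asymptotic to $d^{\,n+1}$, while $p_g(X)=\binom{d-1}{n+1}$, and $p_g(X_l)=O(d^{\,n})$ for $l<n$. So $(n+1)!$ is optimal, and Corollary~1 follows.
\msn
{\bf Remarks~2.6.} (i) Let $X$ be a reduced hypersurface of degree $d$. Subtracting (1) from (2.4.5), we get
$$\sum_{j=1}^{n+1}E_{n+1,j}\,\chi\bigl((\om_X/\omt_X)(j)\bigr)\,\les\,d^{\,n+1}-\sum_{i=0}^n\binom{n}{i}\de_i.
\leqno(2.6.1)$$
The class of $\om_X/\omt_X$ is called the irrationality in \cite[Section 4.2]{MSS}. Suppose that the singularities are isolated and $n\ges2$. Then $\de_i=d(d-1)^i$ for $i<n$, and $\de_n=d(d-1)^n-\sum_x(\mu_x+\mu'_x)$ by the formula of Teissier and Laumon \cite{Lau}. Here $\mu'_x$ is the Milnor number of a general hyperplane section through $x$. So (2.6.1) becomes
$$(n+1)!\sum_xp_g(X,x)\les\sum_x(\mu_x+\mu'_x).$$
In this special case the results in \cite{LYZ} and the work quoted there are stronger, since they do without the term $\mu'_x$.
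\sk
(ii) A rational nodal plane curve of degree $d$ has $h_2=2d-1$, but its first Betti number is $\binom{d-1}{2}$. So neither the ordinary Betti numbers nor the MacPherson Chern class can be bounded linearly by the $h_j$.
\bs\bs
\vbox{\centerline{\bf 3. Proofs of Proposition~1 and Theorem~2}
\bsn
We now map the reduction of the intersection cohomology $\D$-module to $\Hc$, and control the kernel by means of $V$-filtrations.}
\msn
{\bf 3.1.~The intersection cohomology $\D$-module.} To prove Proposition~1 we may assume $X$ irreducible, by (1.3). Fix $e:=\max\{e(X),2\}$, and replace $X$ with the variety $X'$ of Lemma~(1.5). So $N=2n+1$ from here until (3.5). We keep the notation of (2.1) and (2.2).
\sk
Let $D$ be the Weyl algebra of $\A^N$, and $\M$ be the simple regular holonomic right $D$-module corresponding to $\IC_U$, see \cite{HTT}. We write $\M(W)$ for its sections on an affine open subset $W$. Being simple, $\M$ has no non-zero local section supported on a proper closed subset of $U$. Outside $\Sing\,U$ it is the direct image of the canonical bundle. Its stalk at the generic point of $U$ is therefore the space of differential operators from functions on $\A^N$ to rational $n$-forms on $U$, modulo the operators $d\circ Q$, where $Q$ takes values in rational $(n-1)$-forms. The right action is composition, and a form $\om$ corresponds to the operator $g\mapsto g\,\om$.
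\sk
Multiplying a non-zero rational $n$-form by a suitable polynomial, we get a non-zero form $\eta$ which belongs to $\M$ and to $H^0(Y,\om_Y(mH))$ for some $m\ges1$. By simplicity,
$$\M=\eta D\cong D/(P_1D+\dots+P_rD)$$
for some operators $P_i$. This presentation defines a model $\M_{\La}$, which we may assume to be flat over $\La$ by (F2), hence contained in $\M$. Let $\M_{\ka}$ be its reduction.
\sk
The relation $\eta P_i=0$ says that $P_i(g)\,\eta=d\,Q_i(g)$ for some differential operator $Q_i$. These are finitely many identities between operators of finite order, so we may assume that they hold over $\ka$. Since $C$ annihilates exact forms, we get $\Phi(\eta)P_i=0$. There is thus a morphism of right $D_{\ka}$-modules
$$\Psi:\M_{\ka}\to\Hc,\q\q\eta P\mapsto\Phi(\eta)P.
\leqno(3.1.1)$$
It extends to $\M_{\ka}(W)$ for every affine open $W$ meeting $U_{\ka}$, since $\Hc$ is an $\OO$-module. Let $F_k\M_{\ka}$ be the set of the $\eta P$ with $P$ of order at most $k$. We must study the $\ka[x]$-modules
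$$K_k:=F_k\M_{\ka}\cap{\rm Ker}\,\Psi.$$
\sk
We first show that
$$\h{$K_k$ is supported on $(\Sing\,U)_{\ka}$ for $k<p$.}
\leqno(3.1.2)$$
Cover $\A^N\setminus\Sing\,U$ by finitely many affine open subsets $W$, each of which either misses $U$, or has \'etale coordinates such that $U\cap W=\{z_1=\dots=z_{N-n}=0\}$. In the first case $\M(W)=0$, and in the second
$$\M(W)=\bigoplus_{b\in\N^{N-n}}\om_U(U\cap W)\,\dd_z^{\,b}.$$
These are isomorphisms of finitely presented modules over the differential operators of $W$, so we may assume that they hold over $\La$ and $\ka$. An element of $F_k\M_{\ka}$ has on $W$ the form $u=\sum_{|b|\les k}\om_b\,\dd_z^{\,b}$. We have $\Psi(\om_b)=\Phi(\om_b)$, since $\om_b$ is a rational multiple of $\eta$. If $u\ne0$, choose $b$ with $\om_b\ne0$ and $|b|$ maximal. Then
$$\Psi(u)(gz^b)=C(g\,b!\,\om_b)\q\q(g\in\OO).$$
This is non-zero for some $g$ when $k<p$. So (3.1.2) holds.
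\msn
{\bf 3.2.~The $V$-filtration modulo $p$.} From now on we view $\M$ and $\Hc$ as left modules by the transposition $x_i\mapsto x_i$, $\dd_i\mapsto-\dd_i$, which preserves orders.
\sk
Let $W\subset\A^N$ be an affine open subset meeting $U$, with \'etale coordinates $t,z_2,\dots,z_N$, such that $t$ does not vanish identically on $U\cap W$. Then $t$ is injective on $\M(W)$. Let $B$ be the algebra generated by $\OO(W)$, $t\dd_t$ and the $\dd_{z_i}$. We recall the theorem of Kashiwara \cite{Ka} and Malgrange \cite{Mal}. There is an exhaustive decreasing filtration of $\M(W)$ by finitely generated $B$-modules $V^i$ ($i\in\Z$), with $tV^i\subset V^{i+1}$ and $\dd_tV^i\subset V^{i-1}$, having the following properties. There is a finite decomposition
$$G:=V^{-1}/V^0=\bigoplus_{\al\in[0,1)\cap\Q}G_{\al},
\leqno(3.2.1)$$
with $\dd_tt-\al$ nilpotent on $G_{\al}$. The $\D$-module $G$ on $\{t=0\}$ corresponds to the complexification of $\varphi_t\IC_U$, and $G_{\al}$ to the generalized eigenspace of the monodromy for $\exp(-2\pi i\al)$. Finally, the maps
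$$\dd_t^{\,a}:G\to V^{-1-a}/V^{-a}\q\q(a\ges0)
\leqno(3.2.2)$$
are bijective.
\sk
Choose finite sets of generators of $V^0$ and $V^{-1}$, the first contained in the second. After enlarging $\La$, they generate $B_{\La}$-submodules $V^0_{\La}\subset V^{-1}_{\La}$ of $\M_{\La}(W)$. Define
$$V_{\La}^{-1-a}:=\sum_{i=0}^a\dd_t^{\,i}\,V_{\La}^{-1}\q\q(a\ges0).$$
We enlarge $\La$ so that the following conditions hold:
\skn
(a) $tV^{-1}_{\La}\subset V^0_{\La}$, $\,\dd_tV^0_{\La}\subset V^{-1}_{\La}$, and $\eta\in V_{\La}^{-1-a_0}$ for some $a_0\ges0$.
\skn
(b) The modules $G_{\La}:=V^{-1}_{\La}/V^0_{\La}$ and $V^{-1}_{\La}/tV^{-1}_{\La}$ are flat over $\La$.
\skn
(c) The $\al$ occurring in (3.2.1) belong to $\La$, and their non-zero differences are units.
\skn
Condition (a) can be checked on generators, and (b) is obtained from (F2). By (b) we have $G_{\La}\subset G$, and by (c) the decomposition (3.2.1) is defined over $\La$.
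\sk
By (a), the $V^i_{\La}$ ($i\les0$) exhaust $\M_{\La}(W)$, and the analogues of (3.2.2) over $\La$ are defined and surjective. They are injective, since $G_{\La}\subset G$. So all the quotients $V_{\La}^{-1-a}/V_{\La}^{-a}$ are flat. It follows that the reductions $V^i_{\ka}$ form a filtration of $\M_{\ka}(W)$ by submodules, and that we have bijections
$$\dd_t^{\,a}:G_{\ka}\buildrel\sim\over\longrightarrow V_{\ka}^{-1-a}/V_{\ka}^{-a}\q\q(a\ges0).
\leqno(3.2.3)$$
The operator $t$ is injective on $V^{-1}_{\La}$ and has flat cokernel. Hence
$$\h{$t$ is injective on $V^{-1}_{\ka}$.}
\leqno(3.2.4)$$
Condition (a) also gives
$$F_k\M_{\ka}|_W\subset V_{\ka}^{-1-a_0-k}.
\leqno(3.2.5)$$
\sk
In general $t$ is {\it not} injective on $\M_{\ka}(W)$. The next lemma locates its torsion. Let $\ell(\al)\in[1,p]$ be the integer whose image in $\ka$ is that of $\al$.
\msn
{\bf Lemma~3.3.} {\it Let $u\in V_{\ka}^{-1-a}$ be annihilated by a power of $t$, where $a\ges0$. Write its class modulo $V_{\ka}^{-a}$ as $\dd_t^{\,a}w$ with $w=\sum_{\al}w_{\al}\in G_{\ka}$. Then $w_{\al}=0$ whenever $\ell(\al)>a$.}
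\msn
{\it Proof.} The element $t^au$ lies in $V_{\ka}^{-1}$, and vanishes by (3.2.4). Its class in $G_{\ka}$ is
$$t^a\dd_t^{\,a}w=\prod_{l=1}^a(\dd_tt-l)\,w.$$
This operator preserves the decomposition (3.2.1), and its only eigenvalue on $G_{\al,\ka}$ is $\prod_{l=1}^a(\al-l)$. The latter is non-zero if $\ell(\al)>a$. Lemma~(3.3) follows.
\ms
We need two properties of $\ell$. If $\al=i/r$ with integers $0<i<r$, then $r\ell(\al)-i$ is a positive multiple of $p$. We have also $\ell(0)=p$. So
$$\ell(\al)\ges p/r\q\h{if $\exp(-2\pi i\al)$ has order $r$.}
\leqno(3.3.1)$$
For $\al\ne0$, the sum $\ell(\al)+\ell(1-\al)$ lies in $[2,2p]$, and is congruent to 1 modulo $p$. So
$$\ell(\al)+\ell(1-\al)=p+1\q\q(\al\ne0).
\leqno(3.3.2)$$
\msn
{\bf Lemma~3.4.} {\it After enlarging $\La$, there is a constant $k_0$ such that $K_k$ has finite support for $k\les p/e-k_0$.}
\msn
{\it Proof.} Call a proper closed subset $Z\subset U$ {\it admissible} if, after enlarging $\La$, there is $k_0$ such that $K_k$ is supported on $Z_{\ka}$ for all $k\les p/e-k_0$. By (3.1.2), $\Sing\,U$ is admissible. Take a minimal admissible subset $Z$. We show that it is finite.
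\sk
Suppose $Z$ has an irreducible component of positive dimension. Choose $W$ and $t$ for the closure of this component by Lemma~(1.5). Shrink $W$ so that it lies in $\A^N$ and misses the other components. Then $t$ vanishes on $Z\cap W$, and we may assume the same over $\ka$. Apply (3.2) to $W$ and $t$, and increase $k_0$ so that $k_0>a_0$.
\sk
Let $u\in K_k$ with $k\les p/e-k_0$. Its restriction to $W$ is annihilated by a power of $t$, and lies in $V_{\ka}^{-1-a}$ for some $a<p/e$ by (3.2.5). By Lemma~(1.5)(b) and (3.3.1), we have $\ell(\al)\ges p/e>a$ for every $\al$ in (3.2.1). Applying Lemma~(3.3) with decreasing values of $a$, we get $u|_W\in V_{\ka}^{-1}$, and then $u|_W=0$ by (3.2.4). So $Z\setminus W$ is admissible. This contradicts the minimality of $Z$, and proves Lemma~(3.4).
\msn
{\bf 3.5.~Proof of Proposition~1.} Choose the affine coordinates so that $t:=x_1$ is general as in (1.4). Let $\Sigma\subset\C$ be the finite set of its stratified critical values on $U$. We may assume that $\Sigma\subset\La$, and that the differences of distinct elements of $\Sigma$ are units.
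\sk
For $c\in\Sigma$, apply (3.2) to $W=\A^N$ with the coordinates $t-c,x_2,\dots,x_N$. Denote the resulting objects by $V_c^i$, $G_c$, $G_{c,\al}$. The modules $G_{c,\al}$ have finite support, so they are direct sums of delta modules by Kashiwara's equivalence. Hence $G_c$ is a free $\C[\dd_2,\dots,\dd_N]$-module with a basis $\{w_{c,i}\}_i$, where each $w_{c,i}$ generates a delta module in some $G_{c,\al(c,i)}$. By (1.4.1), the total number of pairs $(c,i)$ is $\nu(X)$. After enlarging $\La$ the decomposition into delta modules holds over $\La$, so that the $w_{c,i}$ give a basis of $G_{c,\ka}$ over $\ka[\dd_2,\dots,\dd_N]$.
\sk
Lift $w_{c,i}$ to $u_{c,i}\in V_c^{-1}$. Multiplication by a high power of $\prod_{c'\ne c}(t-c')/(c-c')$ does not change its class in $G_c$. So we may assume
$$u_{c,i}\in V^0_{c'}\q\h{for}\,\,\,c'\in\Sigma\setminus\{c\},
\leqno(3.5.1)$$
and that all this holds over $\La$. Each $u_{c,i}$ is obtained from $\eta$ by an element of the Weyl algebra which does not depend on $p$. By Lemma~(2.3), there are thus constants $k_1$ and $m_1$ with
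$$u_{c,i}\in F_{k_1}\M_{\ka},\q\q\Psi(u_{c,i})\in\Hc_{m_1}.
\leqno(3.5.2)$$
\sk
Now fix $\ka$. Call a pair $(c,i)$ {\it good} if $\ell(\al(c,i))>p/2$. The pairs with $\al(c,i)=0$ are good. The monodromy is defined over $\Q$, so for $\al\ne0$ the exponents $\al$ and $1-\al$ occur equally often. By (3.3.2) at least one of $\ell(\al)$, $\ell(1-\al)$ exceeds $p/2$. Therefore
$$\h{there are at least $\nu(X)/2$ good pairs.}
\leqno(3.5.3)$$
\sk
Put $k:=\lfloor p/e\rfloor-k_0-k_1$, where we take $k_0$ to be a non-negative integer. We claim that the elements
$$\Psi(\dd^{\,b}u_{c,i})\in\Hc_{m_1}\q\q\bigl((c,i)\,\,\h{good},\,\,\,b\in\N^N,\,\,\,|b|\les k\bigr)
\leqno(3.5.4)$$
are linearly independent. Let $u$ be a linear combination of these $\dd^{\,b}u_{c,i}$ whose coefficients are not all zero, and suppose $\Psi(u)=0$. Then $u\in K_{k+k_1}$. By Lemma~(3.4) it has finite support, so $q(t)\,u=0$ for some non-zero polynomial $q\in\ka[t]$.
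\sk
Let $a$ be the greatest exponent of $\dd_t$ in a term of $u$ with non-zero coefficient, and choose $c$ such that this exponent is attained with a pair $(c,i)$. By (3.5.1), the terms belonging to the other critical values lie in $V_{c,\ka}^{-a}$. So do the terms with a smaller exponent of $\dd_t$. Hence $u\in V_{c,\ka}^{-1-a}$, and its class modulo $V_{c,\ka}^{-a}$ is $\dd_t^{\,a}w$ with
$$w=\sum_{i\,:\,(c,i)\,\,{\rm good}}Q_i(\dd_2,\dots,\dd_N)\,w_{c,i},$$
where the polynomials $Q_i$ are not all zero. Thus $w\ne0$. Since $e\ges2$, its non-zero components $w_{\al}$ satisfy
$$\ell(\al)>p/2\ges k\ges a.$$
Write $q=(t-c)^rq_1$ with $q_1(c)\ne0$. The element $q_1(t)\,u$ is annihilated by $(t-c)^r$, and its class is $q_1(c)\,\dd_t^{\,a}w$. This contradicts Lemma~(3.3), and the claim is proved.
\sk
We count the elements (3.5.4) by (3.5.3), and apply (2.3.2). Since $h_j(X)\les h_N(X)$ for $j\les N$, and $\sum_jE_{N,j}=N!$, we get
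$$\frac{\nu(X)}{2}\binom{k+N}{N}\,\les\,p^N\,h_N(X)+O(p^{N-1}).$$
Letting $p\to\infty$, we obtain $\nu(X)\les2\,N!\,e^N\,h_N(X)$. As $N=2n+1$, this is Proposition~1.
\msn
{\bf 3.6.~Proof of Theorem~2.} Apply Proposition~1 to $X_l$ for $l\in[1,n]$. We have $\max\{e(X_l),2\}\les2\,e(X)$ by (1.3). So (1.1.3) gives
$$\nu(X_l)\,\les\,2^{2n+2}\,(2n+1)!\,\binom{2n}{n}\,e(X)^{2n+1}\,h_{n+1}(X).$$
This holds also for $l=0$, since $\nu(X_0)=h_1(X_0)$. Substituting in (1.4.2), we get (3) with
$$C_n=2^{2n+2}\,(2n+1)!\,\binom{2n}{n}\binom{n+2}{2}.$$
If the singularities are isolated, the components of the smooth part and the singular points form a Whitney stratification, so $e(X)=1$. The proof of Theorem~2 is complete.
\msn
{\bf Remarks~3.7.} (i) The holomorphic forms of top degree on a resolution of $X_l$ embed in $\IH^l(X_l,\C)$, see \cite{Sa}. So (1.1.2) and (1.1.4) give the reverse estimate
$$h_{n+1}(X)\,\les\,\sum_{l=0}^n\binom{n+1}{l+1}\,p_g(X_l)\,\les\,\sum_{l=0}^n\binom{n+1}{l+1}\dim\IH^l(X_l).$$
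\sk
(ii) The number $e(X)$ is used only in Lemma~(3.4). In (3.5) we may discard half of the exponents, and their denominators are irrelevant. Along a stratum of positive dimension we exclude torsion for all the exponents at once, because the submodule generated by a single torsion element can have vanishing cycles at many points of the closure of the stratum. This is the step which would have to be improved to get a constant depending only on $n$ for all $X$.
\bs\bs
\vbox{\centerline{\bf 4. Subvarieties of abelian varieties}
\bsn
Here we apply Theorems~1 and 2 to a tower of \'etale coverings.}
\msn
{\bf 4.1.~Proof of Theorem~3.} Let $A$ be the abelian variety and $g:=\dim A$. Embed $A$ in a projective space by a very ample divisor $H$. For $k\ges1$, let $X^{(k)}\subset A$ and $Y^{(k)}$ be the pull-backs of $X$ and $Y$ under the multiplication $[k]:A\to A$. They are \'etale coverings of degree $k^{2g}$, and $Y^{(k)}$ is a resolution of the reduced variety $X^{(k)}$. The divisor $H$ is numerically equivalent to $k^{-2}[k]^*H$. By the vanishing in (1.1) and the Riemann-Roch theorem, we get for fixed $j\ges1$
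$$\lim_{k\to\infty}k^{-2g}\,h_j(X^{(k)})=\chi(Y,\om_Y).
\leqno(4.1.1)$$
The Nash blow-up commutes with \'etale base change, so
$$c_j^{\rm Ma}(X^{(k)})=k^{2g-2(n-j)}\,c_j^{\rm Ma}(X).
\leqno(4.1.2)$$
The dual of the Nash tangent bundle is generated by the invariant 1-forms. A general one has only simple zeros, all lying over the smooth part of $X$. Hence $\gamma(X)=(-1)^nc_n^{\rm Ma}(X)$.
\sk
Apply Theorem~1 to $X^{(k)}$, divide by $k^{2g}$, and let $k\to\infty$. The left-hand side tends to $\gamma(X)$ by (1.2.2) and (4.1.2). The right-hand side tends to $(n+1)!\,\chi(Y,\om_Y)$ by (4.1.1). This proves (5). If $X$ is a smooth ample divisor, both sides of (5) equal its self-intersection number $X^{n+1}$.
\sk
With the pulled back stratification we have $e(X^{(k)})=e(X)$ by (1.3). So Theorem~2 gives
$$k^{2g}\,\chi(X,\IC_X)=\chi\bigl(X^{(k)},\IC_{X^{(k)}}\bigr)\,\les\,C_n\,e(X)^{2n+1}\,h_{n+1}(X^{(k)}).$$
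Together with (4.1.1) this implies (6), and Theorem~3 is proved.
\msn
{\bf Remark~4.2.} The birationality of $\rho$ was used for the injectivity of (2.2.2), and it cannot be weakened to finiteness. Let $Y$ be a double covering of an abelian surface branched along a smooth ample divisor in $|2L|$. Then $\chi(Y,\om_Y)=L^2/2$, while the topological Euler number of $Y$ is $4L^2$. The ratio is 8, whereas by (5) it is at most 6 for smooth surfaces contained in abelian varieties.

\end{document}
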